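\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\Hea}{\mathcal{H}_{\mathrm{ea}}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\var}{var}

\title[A short proof of the eventually always hitting dichotomy]{A
  short proof of the dichotomy for eventually always hitting points
  and almost sure growth of maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $f$ be an interval map preserving a probability measure $\mu$,
  and let $(B_n)$ be concentric balls with radii tending to zero and
  $n\mu(B_n)$ non-decreasing. Holland, Kirsebom, Kunde and Persson
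  proved, under mixing and short return assumptions, that the set of
  points whose orbit meets $B_n$ before time $n$ for all large $n$ has
  measure one or zero according as $\sum\mu(B_n)e^{-n\mu(B_n)}$
  converges or diverges. We give a short, self-contained proof. The
  points of the orbit are replaced one at a time by independent points
  at a summable cost, and the independent case is settled by computing
  two moments. The proof needs no blocking argument, no sparse sequence
  of times and no transfer operator. In particular, the Gibbs and
  spectral gap hypotheses of the original theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General background and set up}

Let $\XX\subset\mathbb{R}$ be an interval, and let
$f\colon\XX\to\XX$ be a measurable map preserving a Borel probability
measure $\mu$. Fix a point $\tilde{x}\in\XX$ and positive radii
$r_n\to0$, and write
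\[
B_n=B(\tilde{x},r_n),\qquad \mu_n=\mu(B_n).
\]
The radii need not be monotone. The set of \emph{eventually always
hitting} points is
\[
\Hea=\bigl\{\,x: \text{for all large $n$ there is $0\le k<n$ with }
f^kx\in B_n\,\bigr\}.
\]
Its measure governs the slowest growth of extremes along a typical
orbit. To see this, take a strictly decreasing function $\psi$ with
$\psi(y)\to\infty$ as $y\to0$, and consider the maximum process
\[
M_n(x)=\max_{0\le k<n}\psi(|f^kx-\tilde{x}|).
\]
Then $\Hea=\{M_n>\psi(r_n)\text{ ev.}\}$. Throughout, `ev.'\ stands
for `for all large $n$' and `i.o.'\ for `for infinitely many $n$'.

\subsection{Dichotomy results for maxima and hitting statistics}

For independent, identically distributed (i.i.d.)\ observations, the
eventual lower bounds for the maximum are determined by the series
\begin{equation}\label{eq.series}
  \sum_{n=1}^\infty \mu_ne^{-n\mu_n}.
\end{equation}
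This criterion is due to Robbins and Siegmund \cite{RS}, after work of
Barndorff-Nielsen \cite{BN}. Klass \cite{Klass} removed its regularity
assumptions, and Godbole \cite{Godbole} gave a martingale proof.
Philipp \cite{Philipp} obtained a dichotomy for continued fraction
digits.

In dynamics, the set $\Hea$ was named by Kelmer \cite{Kelmer}.
Conditions for it to have zero or full measure, with a gap between the
two, were found by Kirsebom, Kunde and Persson \cite{KKP} and by
Kleinbock, Konstantoulas and Richter \cite{KKR}. For recent results on
exponential sequences, see \cite{HW}.

Holland, Kirsebom, Kunde and Persson \cite[Theorems~2.1 and~3.2]{HKKP}
closed the gap for a class of interval maps, by showing that
\eqref{eq.series} is the exact criterion. Their proof, the only one we
know of, has three parts. The distribution of $M_n$ is estimated by
Collet's blocking method \cite{Collet}. The event that $M_n$ is small
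is then decoupled from the future, using the spectral gap and a
variation estimate for the transfer operator. Finally, in the divergent
case these estimates are inserted into an argument of Galambos
\cite[Section~4.3]{Galambos} along the times $e^{\lambda n/\log n}$.

The proof given here needs none of these three parts. We show directly
that $\mu(\Hea)$ is \emph{equal} to the corresponding probability for
an i.i.d.\ sequence, and then compute that probability. The only
outside results used for the general theorem are the first
Borel--Cantelli lemma and Kolmogorov's zero--one law.

\subsection{Background on comparison with independent processes}

Exchanging random variables one at a time is Lindeberg's method. The
closest precedent for our use of it is due to Chazottes and Collet
\cite[Section~2]{CC}. They compare the number of visits to one fixed
ball with a binomial variable by a telescoping sum, and the three error
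terms in Lemma~\ref{lem.replace} are the counterparts of theirs. What
we add is to run the replacement on all the balls at once and over
infinite time. The errors are then summable, so the probabilities of
tail events are preserved exactly. The idea that the extremes of a
stationary sequence can eventually be identified with those of an
i.i.d.\ sequence goes back to Haiman's work on records; see \cite{HP}
and the references there.

In the independent case, we use Barndorff-Nielsen's refinement of the
Borel--Cantelli lemma \cite{BN} and the second moment method in the
form of Kochen and Stone \cite{KS}. Both arguments are written out.

\subsection{Organisation of the paper and summary of results}

Section~\ref{sec.pw} states the dichotomy for piecewise expanding maps.
Section~\ref{sec.general} states the general result,
Theorem~\ref{thm.main}, which contains \cite[Theorem~3.2]{HKKP}. Its
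proof occupies Sections~\ref{sec.replace}--\ref{sec.case2}. In
Section~\ref{sec.verify} we check its hypotheses for the maps of
Section~\ref{sec.pw}. We do not treat the variant for periodic centres
\cite[Theorem~4.1]{HKKP}, where an extremal index enters the series.

\section{The dichotomy for piecewise expanding maps}\label{sec.pw}

We use the term \emph{piecewise expanding} for the class of systems
specified in \cite[Section~13.2]{HKKP}, for which
\cite[Theorem~2.1]{HKKP} is proved. Thus $\XX=[0,1]$ has a finite or
countable partition $\mathscr{P}$ into open intervals (up to a null
set), on each of which $f$ is differentiable with $|f'|\ge\Lambda>1$.
Writing $\mathscr{P}_j=\bigvee_{i<j}f^{-i}\mathscr{P}$, the remaining
requirements are as follows, with constants $D,\delta_0,c>0$ that do
not depend on $j$.
\begin{itemize}
\item If $x,y\in I\in\mathscr{P}_j$, then $|(f^j)'(x)|\le D|(f^j)'(y)|$.
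\item If $\mathscr{P}$ is infinite, then $|f^jI|\ge\delta_0$ for all
  $I\in\mathscr{P}_j$.
\item The invariant measure $\mu$ has a density bounded by $c$, and
  correlations decay exponentially in the sense of (A1) below.
\end{itemize}

\begin{theorem}\label{thm.pw}
  Let $(f,\mu)$ be piecewise expanding. For Lebesgue almost every
  $\tilde{x}$, and hence for $\mu$-almost every $\tilde{x}$, the
  following holds whenever $n\mu_n$ is non-decreasing and
  $r_n=O(n^{-\sigma})$ for some $\sigma>\frac23$.
  \begin{enumerate}
  \item If \eqref{eq.series} converges and $\sum\mu_n=\infty$, then
    \[
    \mu(\Hea)=\mu(M_n\ge\psi(r_n)\text{ ev.})=1.
    \]
  \item If \eqref{eq.series} diverges, then
    \[
    \mu(\Hea)=\mu(M_n\ge\psi(r_n)\text{ ev.})=0.
    \]
  \end{enumerate}
\end{theorem}

\begin{remark}
  This contains \cite[Theorem~2.1]{HKKP}, which requires
  $\sigma>\frac45$ and an additional regularity condition on $(r_n)$.
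  Note also that the exceptional set of centres does not depend on the
  radii.
\end{remark}

\begin{corollary}\label{cor.gauss}
  The conclusion of Theorem~\ref{thm.pw} holds for the Gau\ss{} map
  $G(x)=1/x \bmod 1$ with the Gau\ss{} measure. For this map it also
  holds at the centre $\tilde{x}=0$, where $\sigma>\frac12$ suffices.
\end{corollary}

\section{The dichotomy under decay of correlations and a short return
  condition}\label{sec.general}

We first recall the two assumptions of \cite{HKKP}. Put
$\|\varphi\|_{\mathrm{BV}}=\var\varphi+\sup|\varphi|$.

\begin{enumerate}
\item[(A1)] \textbf{Decay of correlations.} There are $C,\tau>0$ such
  that, for all $j\ge1$, $\varphi_1\in\mathrm{BV}$ and
  $\varphi_2\in L^\infty$,
  \[
  \Bigl|\int\varphi_1\cdot\varphi_2\circ f^j\,\mathrm{d}\mu
  -\int\varphi_1\,\mathrm{d}\mu\int\varphi_2\,\mathrm{d}\mu\Bigr|
  \le Ce^{-\tau j}\|\varphi_1\|_{\mathrm{BV}}\|\varphi_2\|_\infty .
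  \]
\item[(A2)] \textbf{Short returns.} We have $\sum\mu_n=\infty$,
  $\mu_n=O(n^{-\sigma})$ and
  \[
  \sum_{1\le j\le n^s}\mu(B_n\cap f^{-j}B_n)=O(n^{-1-\gamma}),
  \]
  for some $s,\gamma,\sigma\in(0,1)$ with $\gamma+s<1$ and
  \[
  \sigma>\max\bigl\{\tfrac12(1+\gamma+s),\,1-\gamma,\,
  \tfrac13(2+s),\,1-\tfrac s2\bigr\}.
  \]
\end{enumerate}

We need less than (A2). Set
\[
V_k=\bigcup_{n\ge k}B_n,\qquad g_k=\lceil(\log k)^2\rceil .
\]
Since $r_n\to0$, the set $V_k$ is one of the balls $B_n$ with $n\ge k$.
For non-increasing radii it is just $B_k$.

\begin{enumerate}
\item[(A2$'$)] \textbf{Summable short returns.} We have
  $\sum\mu_n=\infty$, $\mu_n=O(n^{-\sigma})$ for some
  $\sigma>\frac12$, and
  \begin{equation}\label{eq.short}
    \sum_{k=2}^\infty\sum_{j=1}^{g_k}\mu(V_k\cap f^{-j}V_k)<\infty .
  \end{equation}
\end{enumerate}

Condition (A2) implies (A2$'$). Indeed, if $k$ is large and $V_k=B_n$
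with $n\ge k$, then $g_k\le n^s$, so the inner sum in \eqref{eq.short}
is $O(n^{-1-\gamma})=O(k^{-1-\gamma})$. For the same reason, either
condition gives
\begin{equation}\label{eq.Vk}
  \mu(V_k)=O(k^{-\sigma}),\qquad \sigma>\tfrac12 .
\end{equation}

\begin{theorem}\label{thm.main}
  Let $f$ be an interval map preserving a probability measure $\mu$.
  Assume (A1), and either (A2) or (A2$'$). Assume also that $n\mu_n$ is
  non-decreasing.
  \begin{enumerate}
  \item If $\sum\mu_ne^{-n\mu_n}<\infty$, then
    $\mu(\Hea)=\mu(M_n\ge\psi(r_n)\text{ ev.})=1$.
  \item If $\sum\mu_ne^{-n\mu_n}=\infty$, then
    $\mu(\Hea)=\mu(M_n\ge\psi(r_n)\text{ ev.})=0$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  Theorem~3.2 of \cite{HKKP} assumes in addition that $\mu$ is a Gibbs
  measure whose transfer operator has a spectral gap on $\mathrm{BV}$.
  Without this assumption, \cite[Theorem~3.4]{HKKP} gives the two
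  implications with the loss of a constant factor, and it needs a bound
  on the complexity of $f$ for the second one. By
  Theorem~\ref{thm.main}, the exact dichotomy holds in that setting
  too.
\end{remark}

The two events in the theorem differ only on orbits that meet an
endpoint of some $B_n$. These form a null set, because $\mu$ has no
atoms. Indeed, $\mu(\{y\}\cap f^{-j}\{y\})$ is always $0$ or
$\mu(\{y\})$, and it tends to $\mu(\{y\})^2$ by (A1). So
$\mu(\{y\})\in\{0,1\}$, and the value $1$ is excluded since
$0<\mu_n<1$ for some $n$. From now on we consider only $\Hea$.

\section{Overview of the proof and the replacement
  argument}\label{sec.replace}

Let $x,z_0,z_1,\ldots$ be independent random points with law $\mu$,
and write $P$ and $\E$ for probability and expectation. Define
\[
E_n=\{z_k\notin B_n\text{ for all }0\le k<n\}.
\]
The analogue of $\Hea$ for the sequence $(z_k)$ is the complement of
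$\{E_n\text{ i.o.}\}$. All the dynamics is contained in the following
statement.

\begin{proposition}\label{prop.compare}
  Assume (A1) and (A2$'$). Then
  \[
  \mu(\Hea)=1-P(E_n\text{ i.o.})\in\{0,1\}.
  \]
\end{proposition}

Given this, it remains to show that $P(E_n\text{ i.o.})$ is zero in
Case~(1) and positive in Case~(2).

The obstacle to using (A1) is that the variation of a function of many
iterates is not controlled. We avoid it by making the orbit independent
\emph{from the left}. When we come to the $k$-th point, its past has
already been replaced. We then only have to separate a single point
from its future, and (A1) allows any bounded function of the future.

We keep a finite amount of information about each point. Define the
\emph{labels}
\[
Y_k(y)=\{\,n: k<n\le k^2,\ y\in B_n\,\},\qquad
\xi_k=Y_k(f^kx),\qquad \eta_k=Y_k(z_k).
\]
Note that $Y_k=\emptyset$ outside $V_k$. The balls are ordered by
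inclusion, so a non-empty label is determined by the smallest of the
balls $B_n$, $k<n\le k^2$, that contains $y$. Hence $Y_k$ takes at most
$k^2$ non-empty values, and each of them is taken on a union of at most
two intervals.

\begin{lemma}\label{lem.replace}
  Assume (A1) and (A2$'$). There is a summable sequence $(\beta_k)$
  such that, for all $2\le K\le N$ and every function $\Phi$ with
  values in $[0,1]$,
  \[
  \bigl|\E\Phi(\xi_K,\ldots,\xi_N)-\E\Phi(\eta_K,\ldots,\eta_N)\bigr|
  \le\sum_{k\ge K}\beta_k .
  \]
\end{lemma}

\begin{proof}
  Replace $\xi_k$ by $\eta_k$ for $k=K,\ldots,N$ in this order. At step
  $k$ the variables $\eta_K,\ldots,\eta_{k-1}$ are independent of
  $(x,z_k)$, so we may condition on their values. It therefore suffices
  to prove that
  \begin{equation}\label{eq.step}
    |\E\Psi(\xi_k,\zeta)-\E\Psi(\eta_k,\zeta)|\le\beta_k,
    \qquad\text{where }\zeta=(\xi_{k+1},\ldots,\xi_N),
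  \end{equation}
  for every $\Psi$ with values in $[0,1]$. Subtracting
  $\Psi(\emptyset,\zeta)$ from $\Psi$ does not change the left side. So
  we may assume instead that $|\Psi|\le1$ and
  $\Psi(\emptyset,\cdot)=0$.

  Let $g=g_k$, and let $\zeta'$ be obtained from $\zeta$ by changing
  its first $g$ entries (all of them, if there are fewer) to
  $\emptyset$. Passing from $\zeta$ to $\zeta'$ affects $\Psi$ only if
  its first argument is non-empty and $f^{k+j}x\in V_k$ for some
  $1\le j\le g$. Thus
  \begin{align*}
    \E|\Psi(\xi_k,\zeta)-\Psi(\xi_k,\zeta')|
    &\le2\sum_{j=1}^{g}\mu(V_k\cap f^{-j}V_k),\\
    \E|\Psi(\eta_k,\zeta)-\Psi(\eta_k,\zeta')|&\le2g\,\mu(V_k)^2 .
  \end{align*}
  Now $\zeta'$ is a function of $f^{k+g}x$. So for each label $a$ we
  can write $\Psi(a,\zeta')=\varphi_a(f^{k+g}x)$ with
  $|\varphi_a|\le1$. By invariance of $\mu$ and independence of $z_k$
  and $x$,
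  \begin{multline*}
    \E\Psi(\xi_k,\zeta')-\E\Psi(\eta_k,\zeta')\\
    =\sum_{a\ne\emptyset}\Bigl(\int\one_{\{Y_k=a\}}\cdot\varphi_a\circ
    f^{g}\,\mathrm{d}\mu-\mu(Y_k=a)\int\varphi_a\,\mathrm{d}\mu\Bigr).
  \end{multline*}
  There are at most $k^2$ terms, and
  $\|\one_{\{Y_k=a\}}\|_{\mathrm{BV}}\le5$. By (A1), we obtain
  \eqref{eq.step} with
  \[
  \beta_k=2\sum_{j=1}^{g_k}\mu(V_k\cap f^{-j}V_k)+2g_k\,\mu(V_k)^2
  +5Ck^2e^{-\tau g_k}.
  \]
  The three terms are summable by \eqref{eq.short}, by \eqref{eq.Vk}
  and by the choice of $g_k$, respectively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.compare}]
  Let $(x_k)$ be either of the sequences $(f^kx)$ and $(z_k)$. It is
  eventually always hitting exactly when the union of the sets
  \[
  T_k=\{\,n>k: x_k\in B_n\,\},\qquad k\ge0,
  \]
  is cofinite in $\mathbb{N}$. Each $x_k$ has law $\mu$, so by
  \eqref{eq.Vk} each $T_k$ is almost surely finite. Moreover
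  $\sum_k\mu(V_{k^2})<\infty$, so almost surely $T_k=Y_k(x_k)$ for all
  large $k$. Hence, for every $K\ge2$, the eventually always hitting
  event agrees almost surely with
  \[
  \Bigl\{\,\bigcup_{k\ge K}Y_k(x_k)\text{ is cofinite}\Bigr\}.
  \]
  Since labels are finite, this event does not depend on $K$. For
  $(z_k)$ it is thus a tail event, and has probability $0$ or $1$ by
  Kolmogorov's law.

  All elements of $Y_k(x_k)$ exceed $k$. So the same event is obtained
  from the events
  \[
  \{L,\ldots,N\}\subset\bigcup_{k=K}^NY_k(x_k)
  \]
  by a decreasing limit $N\to\infty$ followed by an increasing limit
  $L\to\infty$. By Lemma~\ref{lem.replace}, its probabilities for the
  two sequences differ by at most $\sum_{k\ge K}\beta_k$. Now let
  $K\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}, Case (1)}\label{sec.case1}

The monotonicity of $n\mu_n$ is used only through the following bound.
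For $m<n$ we have $m\mu_m\le n\mu_n$, and one of $B_m$, $B_n$ contains
the other. Therefore
\begin{equation}\label{eq.annulus}
  \mu(B_m\setminus B_n)=\max\{\mu_m-\mu_n,0\}
  \le\frac{n-m}{n}\,\mu_m\le\frac{n-m}{m}\,\mu_n .
\end{equation}

On $E_n\setminus E_{n-1}$, one of $z_0,\ldots,z_{n-2}$ lies in
$B_{n-1}\setminus B_n$, and the other $n-1$ points among
$z_0,\ldots,z_{n-1}$ avoid $B_n$. By \eqref{eq.annulus},
\[
P(E_n\setminus E_{n-1})\le(n-1)\,\mu(B_{n-1}\setminus B_n)(1-\mu_n)^{n-1}
\le e\,\mu_ne^{-n\mu_n}.
\]
Consequently, for every $N$,
\[
P(E_n\text{ i.o.})\le P(E_N)+\sum_{n>N}P(E_n\setminus E_{n-1})
\le e^{-N\mu_N}+e\sum_{n>N}\mu_ne^{-n\mu_n}.
\]
Since \eqref{eq.series} converges while $\sum\mu_n=\infty$, we have
$\liminf_N e^{-N\mu_N}=0$. Hence $P(E_n\text{ i.o.})=0$, and
$\mu(\Hea)=1$ by Proposition~\ref{prop.compare}. \qed

\section{Proof of Theorem~\ref{thm.main}, Case (2)}\label{sec.case2}

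Let $A_n=E_n\cap\{z_n\in B_n\}$, the event that $B_n$ is first hit at
time exactly $n$. As $\sigma>\frac12$, there is $n_0$ such that
$\mu_n\le\frac12$ and $n\mu_n^2\le1$ for $n\ge n_0$. Using
$1-p\ge e^{-p-p^2}$ for $0\le p\le\frac12$, we get
\begin{equation}\label{eq.An}
  P(A_n)=\mu_n(1-\mu_n)^n\ge e^{-1}\mu_ne^{-n\mu_n},\qquad n\ge n_0 .
\end{equation}
So $\sum P(A_n)=\infty$.

Let $n>m\ge n_0$. If $A_m$ and $A_n$ both occur, then $z_m$ lies in the
annulus $B_m\setminus B_n$. With $t=(n-m)\mu_n$, the bound
\eqref{eq.annulus} gives
\[
P(A_m\cap A_n)\le(1-\mu_m)^m\,\mu(B_m\setminus B_n)\,
(1-\mu_n)^{n-m-1}\mu_n\le e\,P(A_m)\,\frac{te^{-t}}{n}.
\]
There are two cases.
\begin{itemize}
\item If $m\mu_n\le1$, then
  $te^{-t}/n\le e\,\mu_ne^{-n\mu_n}\le e^2P(A_n)$ by \eqref{eq.An}.
\item If $m\mu_n>1$, then $1+t>n/m$. Since $t(1+t)\le2e^t$, this gives
  $te^{-t}/n\le2m/n^2$.
\end{itemize}
In both cases,
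\[
P(A_m\cap A_n)\le e^3P(A_m)\Bigl(P(A_n)+\frac{m}{n^2}\Bigr).
\]
Put $S=\sum_{n=L}^N\one_{A_n}$, where $L\ge n_0$. Since
$\sum_{n>m}m/n^2\le1$, we find that
\[
\E S^2\le e^3(\E S)^2+(1+2e^3)\,\E S .
\]
The Cauchy--Schwarz inequality gives $P(S>0)\ge(\E S)^2/\E S^2$, and
$\E S\to\infty$ as $N\to\infty$. Thus
$P(\bigcup_{n\ge L}A_n)\ge e^{-3}$ for every $L$. It follows that
$P(E_n\text{ i.o.})\ge e^{-3}$, and $\mu(\Hea)=0$ by
Proposition~\ref{prop.compare}. \qed

\section{On Condition (A2$'$) and its verification for piecewise
  expanding maps}\label{sec.verify}

The next lemma is the recurrence estimate of
\cite[Section~13.2]{HKKP}, and its proof is a shortened form of the one
given there. Because \eqref{eq.short} asks only for summability, we can
then integrate over the centre, where \cite{Collet,HKKP} use the
Hardy--Littlewood maximal inequality.

\begin{lemma}\label{lem.return}
  If $(f,\mu)$ is piecewise expanding, then
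  $\mu\{x:|f^jx-x|<r\}=O(\sqrt r)$, uniformly in $j\ge1$ and $r>0$.
\end{lemma}

\begin{proof}
  Call $I\in\mathscr{P}_j$ \emph{short} if $|f^jI|<\sqrt r$. We first
  show that the short intervals have total measure $O(\sqrt r)$. If
  $\mathscr{P}$ is infinite, there are none unless $\sqrt r>\delta_0$,
  and then the bound is trivial. If $\mathscr{P}$ is finite, let $Q$ be
  its set of endpoints. For every $I\in\mathscr{P}_j$ there is
  $0\le i<j$ such that $f^iI$ has an endpoint in $Q$, since otherwise
  $I$ could be enlarged. If $I$ is short, then $f^iI$ lies within
  distance $\Lambda^{i-j}\sqrt r$ of $Q$. By invariance, the short
  intervals have total measure at most
  $2c\,(\#Q)\sum_{i<j}\Lambda^{i-j}\sqrt r=O(\sqrt r)$.

  Now suppose that $I$ is not short, and that $x,y\in I$ satisfy
  $|f^jx-x|<r$ and $|f^jy-y|<r$. Then
  \begin{equation}\label{eq.expand}
    |f^jx-f^jy|\le2r+|x-y|\le2r+\Lambda^{-1}|f^jx-f^jy|,
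  \end{equation}
  so $|f^jx-f^jy|=O(r)$. By bounded distortion,
  \[
  |x-y|\le D\,|I|\,\frac{|f^jx-f^jy|}{|f^jI|}=O(|I|\sqrt r).
  \]
  Such points therefore form a subset of $I$ of measure
  $O(|I|\sqrt r)$. Summing over $I$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.pw}]
  Fix a rational $\rho>\frac23$, and let $W_k=B(\tilde{x},k^{-\rho})$.
  If both $x$ and $f^jx$ lie in $W_k$, then $|x-\tilde{x}|<k^{-\rho}$
  and $|f^jx-x|<2k^{-\rho}$. By Fubini's theorem and
  Lemma~\ref{lem.return},
  \[
  \int_0^1\mu(W_k\cap f^{-j}W_k)\,\mathrm{d}\tilde{x}
  \le2k^{-\rho}\,\mu\{x:|f^jx-x|<2k^{-\rho}\}=O(k^{-3\rho/2}).
  \]
  As $\sum_k g_kk^{-3\rho/2}<\infty$, almost every $\tilde{x}$
  satisfies \eqref{eq.short} with $W_k$ in place of $V_k$, for all
  rational $\rho>\frac23$ at once. Fix such a point. If
  $r_n=O(n^{-\sigma})$, take a rational $\rho\in(\frac23,\sigma)$. Then
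  $V_k\subset W_k$ for large $k$, so \eqref{eq.short} holds. Also
  $\mu_n\le2cr_n=O(n^{-\sigma})$. Finally, $\sum\mu_n=\infty$ is
  assumed in Case~(1) and is automatic in Case~(2). Hence (A2$'$)
  holds, and Theorem~\ref{thm.main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.gauss}]
  The Gau\ss{} map has full branches, and it is classical that it has
  bounded distortion and satisfies (A1); see \cite{Rychlik}. The only
  requirement of Section~\ref{sec.pw} that fails is $\inf|G'|>1$, and
  for an infinite partition this was used only in \eqref{eq.expand}.
  For $j\ge2$, the inequality \eqref{eq.expand} still holds with
  $\Lambda=4$, since $|(G^j)'|\ge4$. For $j=1$ the branches are
  decreasing, so $|Gx-Gy|\le|(Gx-x)-(Gy-y)|\le2r$ directly. This proves
  the first statement.

  For the second, let $B=[0,r)$ with $r\le\frac12$. The inverse
  branches $y\mapsto1/(a+y)$ have slope at most $a^{-2}$ in modulus, and
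  their images meet $B$ only if $a>1/(2r)$. So the Lebesgue measures
  satisfy $|B\cap G^{-1}A|=O(r|A|)$ for all Borel sets $A$. Take
  $A=G^{-(j-1)}B$. Since the Gau\ss{} density is bounded above and
  below, we get $\mu(B\cap G^{-j}B)=O(\mu(B)^2)$ uniformly in $j\ge1$.
  Hence \eqref{eq.short} holds as soon as $r_n=O(n^{-\sigma})$ with
  $\sigma>\frac12$, and Theorem~\ref{thm.main} applies.
\end{proof}

\end{document}
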